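\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tree}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}

\title{The topological type of the generic Saito foliation of a plane curve.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genzmer showed that the colored numbered tree of the Saito vector field of a generic plane curve germ depends only on the topological class of the curve. We determine when the foliation itself, up to homeomorphism, depends only on this class. Three cases arise, and they can be read on the tree. There is a single type on a Zariski open set; or there are finitely many types on a dense open set, but on no Zariski open set; or one and the same curve has uncountably many topologically distinct Saito vector fields with a given jet. All three cases occur for branches with one Puiseux pair.
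\end{abstract}

\maketitle

\section{Introduction.}

\subsection*{Saito vector fields and their tree.}

Let $C=\{f=0\}$ be a reduced singular germ of curve in $(\CC^2,0)$. The module $\Der(\log C)$ of vector fields tangent to $C$ is free of rank two \cite{Saito}. Let $\pi:(M,E)\to(\CC^2,0)$ be the minimal embedded resolution of $C$ (one blowing-up if $C$ is a node), $\tilde C$ the strict transform, and $\tree$ the dual tree of $E$. Following Genzmer \cite{G}, a field $X\in\Der(\log C)$ is called \emph{Saito} if, at each center of $\pi$, its strict transform has the least multiplicity among the fields tangent to the strict transform of $C$ and to the exceptional components invariant by $X$.

Color a vertex of $\tree$ white if the corresponding component is invariant by $X$, and black otherwise. Number it by counting the singular or tangency points on that component. The main theorem of \cite{G} states that, for a generic curve, this colored numbered tree depends only on the topological class of $C$. Branches and unions of smooth curves had been treated in \cite{G1,G2}. Together with \cite{G3}, this computes the generic number of moduli of the class.

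The tree is only a first invariant of the topology of the foliation. The natural stronger statement is that \emph{the foliation itself is unique up to a homeomorphism of $(\CC^2,0)$}. We decide this statement for every topological class.

\subsection*{The topological type of the foliation.}

Fix a topological class. A \emph{pair} $(C,X)$ consists of a curve of the class and a field $X\in\Der(\log C)$. The word \emph{generic} refers to a dense Zariski open set of jets of pairs, see \S\ref{sec:generic}. We first need a more precise form of Genzmer's theorem. A field is called \emph{simple} if its lift to $M$ has the colored numbered tree above, with non-degenerate singular points and tangencies of order one in general position (Definition \ref{def:simple}). By an \emph{index} we mean a Camacho--Sad index \cite{CS} of the lifted foliation along $E$.

\begin{mainthm}\label{A}
For a generic pair $(C,X)$ the field $X$ is simple. Every simple field is Saito and belongs to a basis $(X,Y)$ of $\Der(\log C)$. Outside countably many proper Zariski closed sets of pairs, no index is a positive rational number, so that $\pi$ reduces the singularities of $X$, without saddle-nodes.
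\end{mainthm}

A \emph{block} is a connected component of the white part of $\tree$. To each white vertex we attach one \emph{arrow} for each singular point on it which is not the intersection of two white components. Every block has at least one arrow. We call a block
\begin{itemize}
\item a \emph{tail} if it is a chain with a single arrow, placed at one end;
\item a \emph{bridge} if it is a chain with two arrows, one at each end;
\item a \emph{fork} if it is obtained from a tail by attaching two vertices of self-intersection $-2$ to the end opposite to the arrow;
\item \emph{wild} in all other cases.
\end{itemize}
A chain may consist of one vertex. The first three shapes are those of the log canonical surface germs with non-empty reduced boundary \cite[Theorem 4.15]{KM}; we shall not use this fact. Our main result is the following.

\begin{mainthm}\label{B}
Each topological class of curves falls in one of three cases.
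\begin{enumerate}
\item[(I)] All blocks are tails or forks. Then the foliations of all generic pairs are topologically equivalent.
\item[(II)] No block is wild and there are $h\geq1$ bridges. Then every non-empty Zariski open set of pairs contains uncountably many topological types of foliations. However, a dense open semi-algebraic set of pairs contains at most $2^{h-1}$ types.
\item[(III)] Some block is wild. Let $X$ be any simple field for $C$ with no index in $\mathbb Q_{>0}$, let $(X,Y)$ be a basis of $\Der(\log C)$, and let $j\geq1$. The fields $X+bY$, $b\in\mm^j$, are all Saito for $C$, and they define uncountably many topological types. More precisely, each type is meagre in the Banach space of those $b\in\mm^j$ which converge absolutely on a given small closed polydisc.
\end{enumerate}
\end{mainthm}

So the generic Saito foliation is a topological invariant of the curve exactly in case (I). In case (III), no genericity condition on a finite jet can make the number of types countable, even when the curve is fixed. The branches with semigroups $\langle5,7\rangle$, $\langle7,10\rangle$ and $\langle5,17\rangle$ belong to the cases (I), (II) and (III) respectively.

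The topological classification of germs of foliations has been studied by Mar\'in, Mattei and Salem \cite{MM,MMS}. Their hypotheses require rigid holonomy on each piece of the invariant divisor, which is not available when a tail, a bridge or a fork is present. Our proofs do not use their results. The local prototypes of (I) and (II) are the theorems of Camacho and Sad \cite{CS2} on resonant saddles and of Guckenheimer \cite{Gu} on hyperbolic singularities. For (III) we combine two known ideas. One is the perturbation of polynomially convex cycles, as in Firsova's work \cite{Fi}. The other is the presence of flows in the closure of a non-solvable pseudo-group \cite{Na,BLL,LR}, applied to transverse rigidity in \cite{Re}. Related generic properties of leaves, with no curve prescribed, are proved in \cite{MRR}.

Section \ref{sec:tree} is combinatorial. Section \ref{sec:simple} proves Theorem \ref{A}; it includes short proofs of the facts from \cite{G} that we need. Sections \ref{sec:tame} and \ref{sec:wild} prove Theorem \ref{B}, and Section \ref{sec:ex} gives examples.

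\section{The arrowed Saito tree.}\label{sec:tree}

We identify the vertices of $\tree$ with the centers of $\pi$, listed in the order of the blowing-ups. Let $E_s\subset M$ be the component created by $s$, and $E_s^*$ its total transform. We write $p\to s$ if $p$ is proximate to $s$. Let $\nu_s$ be the multiplicity at $s$ of the strict transform of $C$, and $n_s=\tilde C\cdot E_s$. The $E_s^*$ are pairwise orthogonal, of square $-1$, and
\[
K_M=\sum E_s^*,\qquad \operatorname{div}(f\circ\pi)=\tilde C+\sum\nu_sE_s^*,\qquad E_s=E_s^*-\sum_{p\to s}E_p^*.
\]

A \emph{dicriticity} is an element $\Delta\in\{0,1\}^{\tree}$. The vertex $s$ is white if $\Delta_s=1$ and black otherwise. Put
\[
D=\tilde C+\sum\Delta_sE_s,\qquad k_s=\nu_s-1-\Delta_s+\sum_{s\to q}\Delta_q,
\]
and let $g_s\in\{0,1\}$ be the parity of $k_s$. Then
\begin{equation}\label{TG}
-(K_M+D)\sim 2T+G,\qquad T=\sum\left\lfloor \tfrac{k_s}2\right\rfloor E_s^*,\qquad G=\sum g_sE_s^*.
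\end{equation}
We set
\begin{equation}\label{etau}
\begin{aligned}
e_s&=(T+G)\cdot E_s=\sum_{p\to s}\left\lceil \tfrac{k_p}2\right\rceil-\left\lceil \tfrac{k_s}2\right\rceil&&\text{if $s$ is white,}\\
\tau_s&=E_s^2-T\cdot E_s=E_s^2+\left\lfloor \tfrac{k_s}2\right\rfloor-\sum_{p\to s}\left\lfloor \tfrac{k_p}2\right\rfloor&&\text{if $s$ is black.}
\end{aligned}
\end{equation}
The dicriticity is \emph{admissible} if all these numbers are non-negative. We then attach $n_s+e_s$ arrows to each white vertex $s$.

This is the admissibility of \cite{G}. The number denoted there by $\epsilon_s$ is $n_s+e_s$ at a white vertex. At a black vertex it is $\tau_s+2$ minus the number of white neighbors. The next lemma is part of \cite[Theorem 1]{G}, with a different proof. The uniqueness of the admissible dicriticity, also stated there, will be recovered in \S\ref{sec:generic}.

\begin{lem}\label{lem:adm}
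An admissible dicriticity exists. For any admissible dicriticity, each block has an arrow.
\end{lem}

\begin{proof}
Consider
\[
\Psi(\Delta)=\sum_s\left\lfloor (k_s-1)^2/4\right\rfloor+\sum_{s\text{ black}}(E_s^2+1).
\]
Fix $s$ and the colors of the other vertices. Let $e$ and $g$ be the values of $e_s$ and $g_s$ when $s$ is white. Making $s$ black adds $1$ to $k_s$, and subtracts $1$ from $k_p$ for each of the $-E_s^2-1$ points $p\to s$. Since $\lfloor k^2/4\rfloor-\lfloor(k-1)^2/4\rfloor=\lfloor k/2\rfloor$, we get
\[
\tau_s=-1-e,\qquad \Psi(s\text{ black})-\Psi(s\text{ white})=-e-g.
\]
So if admissibility fails at $s$, changing the color of $s$ does not decrease $\Psi$. If it leaves $\Psi$ unchanged, then $g_s$ goes from $1$ to $0$ and the earlier $g_p$ do not move. Among the maximizers of $\Psi$, one with lexicographically least $(g_s)$ is therefore admissible.

Let $\KK$ be a block, and write $E_\KK=\sum_{s\in\KK}E_s=\sum c_pE_p^*$. Adjunction gives $\sum c_p(c_p+1)=-(K_M+E_\KK)\cdot E_\KK=2$. Hence at most one $c_p$ is positive, and it equals $1$. Thus $G\cdot E_\KK=-\sum g_pc_p\geq-1$, and (\ref{TG}) yields
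\[
\sum_{s\in\KK}(2e_s+n_s)=2+G\cdot E_\KK\geq1.\qedhere
\]
\end{proof}

The \emph{valence} $v_s$ of a white vertex is the number of its white neighbors and arrows. A \emph{node} is a white vertex with $v_s\geq3$. A \emph{dead branch} is a chain without arrows, attached to a node, whose vertices have valence $2$ except the last one, which has valence $1$. Its \emph{order} is the absolute value of the determinant of its intersection matrix. Every $(-1)$-curve of $E$ meets $\tilde C$. So self-intersections on a dead branch are at most $-2$, and the order is at least $2$, with equality only for a single $(-2)$-curve. For a node $s$ with dead branches of orders $m_1,m_2,\ldots$, put
\[
\chi_s=2-v_s+\sum_i1/m_i.
\]

\begin{lem}\label{lem:chi}
Every node has $\chi_s\leq0$. A wild block has a node with $\chi_s<0$.
\end{lem}

\begin{proof}
One of the directions at a node leads to an arrow, so $\chi_s\leq(3-v_s)/2\leq0$. If $\chi_s=0$, then $v_s=3$ and there are two dead branches of order $2$. A block without nodes is a tail or a bridge. Suppose that a block has nodes, all with $\chi_s=0$, and follow the third direction at one of them. If this led to another node, the block would have no arrow. So it leads to an arrow, and the block is a fork.
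\end{proof}

\section{Simple foliations and their deformations.}\label{sec:simple}

Fix an admissible dicriticity.

\begin{defn}\label{def:simple}
A foliation $\FF$ on $(M,E)$ is \emph{simple} if:
\begin{enumerate}
\item the components of $D$ are invariant and the black components are not;
\item its singular points are the crossings of $D$, together with $e_s$ smooth points of $E\cup\tilde C$ on each white $E_s$, and each of them has two non-zero eigenvalues;
\item it is transverse to each black $E_s$, except for tangencies of order one at $\tau_s$ smooth points of $E\cup\tilde C$.
\end{enumerate}
A field $X\in\Der(\log C)$ is simple if it has an isolated zero and its lifted foliation is simple.
\end{defn}

Consider the rank two bundle $V=T_M(-\log D)\otimes\OO(-T)$. By Hartogs' theorem $H^0(M,V)\subset\Der(\log C)$. By (\ref{TG}), the map $X\wedge Y\mapsto\det(X,Y)/f$ identifies $\det V$ with $\OO(G)$. Moreover
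\begin{equation}\label{vanish}
H^1(M,\OO)=H^1(M,\OO(G))=0.
\end{equation}
Indeed, for one blowing-up $\sigma$ with exceptional curve $F$, we have $R\sigma_*\OO(gF)=\OO$ for $g=0,1$; apply this and the projection formula to each center.

For a section $X$ of $V$, being simple is a Zariski open condition on $X|_E\in H^0(E,V|_E)$, and $X|_E$ determines the indices. To see this, consider the logarithmic tangential component of $X$ along a white $E_s$, or its normal component along a black $E_s$. It is a section of a line bundle of degree $e_s$, or $\tau_s$. Simplicity means that its zeros are simple and avoid the crossings of $E\cup\tilde C$, and that the transverse eigenvalues are non-zero. These eigenvalues are values of a coefficient of $X$ in a logarithmic frame.

\begin{lem}\label{lem:basis}
Let $X$ be simple. Then $H^0(M,V)=\Der(\log C)$ and $H^1(M,V)=0$. The field $X$ is Saito and belongs to a basis $(X,Y)$ of $\Der(\log C)$. If $b(0)=0$, then $X+bY$ is simple and has the same indices as $X$.
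\end{lem}

\begin{proof}
The lift of $X$ is a meromorphic section of the tangent bundle $T_\FF$ of its foliation, with divisor supported on $E$. The degree of $T_\FF$ is $2-v_s$ on a white $E_s$ and $E_s^2-\tau_s$ on a black one. In both cases it equals $T\cdot E_s$, so this divisor is $T$. Thus $X$ is a section of $V$. It vanishes nowhere, because the eigenvalues are non-zero. We get an exact sequence
\[
0\to\OO\xrightarrow{\ X\ }V\to\OO(G)\to0.
\]
By (\ref{vanish}), $H^1(M,V)=0$ and the section $1$ of $\OO(G)$ lifts to a section $Y$ of $V$. Then $\det(X,Y)=f$, so $(X,Y)$ is a basis of $\Der(\log C)$ by Saito's criterion \cite{Saito}. In particular all logarithmic fields are sections of $V$. If $b(0)=0$, then $(X+bY)|_E=X|_E$.

The same argument applies over any center $s$, to the curve formed by the strict transform of $C$ and the white components through $s$. All fields tangent to this curve are therefore sections of $V$ over $s$. So they have multiplicity at least $\lfloor k_s/2\rfloor+\Delta_s$ at $s$, which is the multiplicity of the strict transform of $X$. Hence $X$ is Saito.
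\end{proof}

The indices on a white $E_s$ add up to $E_s^2$, and the two indices at a crossing are inverse to each other \cite{CS}. On a tail or a fork these relations determine all the indices. On a bridge, each index is a homographic function, with integer coefficients, of any other one.

Consider a fork. Each of its two added $(-2)$-curves has one singular point, hence trivial holonomy. By \cite{MaMo} these singular points are linearizable. So the holonomy group of the node is generated by two involutions $\sigma_1,\sigma_2$. Their product is the holonomy around the third singular point of the node. We shall impose the condition
\begin{equation}\label{fork}
\sigma_1\sigma_2(z)=z+cz^2+\cdots\quad\text{with }c\neq0,\text{ on every fork.}
\end{equation}
Write the foliation at the third point as $dz/dy=\alpha_1(y)z+\alpha_2(y)z^2+\cdots$. The residue of $\alpha_1$ is an integer, and $c$ is a non-zero multiple of the residue of $\alpha_2\exp\int\alpha_1$. So (\ref{fork}) is a Zariski open condition on a finite jet.

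\subsection{Gluing semi-local models.}

Except for the forks, the following is the construction of Lins Neto \cite{LN}, as used in \cite{G,GH}.

\begin{prop}\label{prop:model}
Some curve of the class has a simple field which satisfies (\ref{fork}) and whose indices are all negative. On each bridge, infinitely many systems of indices are obtained in this way.
\end{prop}

\begin{proof}
Give each arrow $q$ a weight $a_q>0$. On each block solve the system $a_sE_s^2+\sum_qa_q=0$, where $q$ runs over the white neighbors and the arrows of $s$. The block is connected, negative definite and has an arrow, so all the $a_s$ are positive. For $s$ white, foliate the line bundle of degree $E_s^2$ over $\mathbb P^1$ by
\[
a_s\frac{dz}z+\sum_qa_q\frac{dy}{y-y_q}=0,
\]
where $z$ is the fiber coordinate and the $y_q$ are distinct. This foliation is regular over $y=\infty$. It is linearizable at $y_q$, with index $-a_q/a_s$. On a bridge, these indices vary with the ratio of the two weights.

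For $s$ black, start from the line bundle of degree $E_s^2$ foliated by its fibers. Over $\tau_s$ small discs, replace it by a bidisc foliated by $d(y^2-z)=0$, glued over an annulus by $(y,z)\mapsto(y\sqrt{1-z/y^2},z)$. This does not change the normal bundle.

For a fork we use another model. Let $E_0$ be its node and $E_0,\ldots,E_m$ the chain leading to the arrow. Scale the weights so that $a_0=1$, and let $a_{m+1}$ be the weight of the arrow. Then $a_1=-E_0^2-1$ and $a_{i+1}=-E_i^2a_i-a_{i-1}$. Define $c_i$ by the same recursion from $c_0=0$, $c_1=1$. Take the smooth toric surface with coordinates $(y,u)$ whose fan has the rays $(\pm c_i,a_i)$, $0\leq i\leq m+1$, and foliate it by
\[
\frac{du}u+u\frac{dy}y=0.
\]
The involution $(y,u)\mapsto(1/y,-u)$ preserves the foliation. Its fixed points $(\pm1,0)$ are regular points of the foliation on the central curve, which has self-intersection $-2a_1$. The minimal resolution of the quotient contains the fork, with the required singular points. The holonomy around the third point of the node is $1/u\mapsto1/u+2\pi i$, so (\ref{fork}) holds.

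Plumb these pieces along the edges of $\tree$. On both sides of an edge use coordinates in which the foliation is $a_s\,dz/z+a_{s'}\,dy/y=0$, $dz=0$ or $d(y+z)=0$, according as the edge has two, one or no white ends. On each $E_s$ choose $n_s$ transverse invariant curves: separatrices at arrows if $s$ is white, general leaves if $s$ is black. The compact divisor has the weighted tree of $E$, so it contracts to a smooth point. The image of the chosen curves has the resolution tree of $C$, hence belongs to the class.
\end{proof}

\subsection{Generic pairs.}\label{sec:generic}

The systems of centers with the proximity relations of $\tree$ form a smooth irreducible variety, since each free point is chosen in an open subset of a projective line. The multiplicities $\nu_s$ impose $\sum\nu_s(\nu_s+1)/2$ independent conditions \cite[\S4.7]{Ca}. So, for large $d$, the polynomials of degree at most $d$ satisfying these conditions form a vector bundle over that variety. Let $S$ be the open subset where the multiplicities are exactly $\nu_s$ and the curve is resolved. It is smooth and irreducible. By finite determinacy, for large $d$ every curve of the class is isomorphic to a curve $C_u$, $u\in S$.

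Let $S^\circ\subset S$ be the set of curves which have a simple field. It is non-empty by Proposition \ref{prop:model}. The resolutions form a projective morphism $\Pi$ onto $\CC^2\times S$, with fibers of dimension at most one. Near $\Pi^{-1}(0\times S)$ the bundles $V_u$ form a vector bundle $\mathcal V$. Let $u\in S^\circ$. Since $H^1(V_u)=0$, base change shows that $\Pi_*\mathcal V\to\pi_*V_u$ is onto at $(0,u)$. So a basis of $\Der(\log C_u)$ extends to two algebraic sections of $\Pi_*\mathcal V$. Their determinant divided by $f$ is a unit at $(0,u)$, so they give a basis for all parameters in a Zariski neighborhood of $u$.

Simplicity is an open condition, so $S^\circ$ is Zariski open. For each $j\geq1$, the spaces $\Der(\log C_u)/\mm^j\Der(\log C_u)$ form an algebraic vector bundle $P_j$ over $S^\circ$. A set of pairs is called Zariski open, or semi-algebraic, if it is the inverse image of such a subset of some $P_j$. A property is \emph{generic} if it holds on a non-empty Zariski open set.

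\begin{proof}[Proof of Theorem \ref{A}]
The simple pairs form a non-empty Zariski open subset of the irreducible variety $P_1$. Two admissible dicriticities would give two such sets, which must meet. So the admissible dicriticity is unique. The second assertion is Lemma \ref{lem:basis}. For $q\in\mathbb Q_{>0}$, the simple pairs with an index equal to $q$ form a Zariski closed set, which misses the models of Proposition \ref{prop:model}.
\end{proof}

We denote by $\mathcal U$ the non-empty Zariski open set of simple pairs satisfying (\ref{fork}). Any two of its elements are joined in $\mathcal U$ by a piecewise real analytic path. Indeed, its image in $P_j$ is connected, and two fields with the same image are joined by a segment.

\section{Tails, forks and bridges.}\label{sec:tame}

In this section no block is wild.

\subsection{Topological triviality.}

\begin{prop}\label{prop:trivial}
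Let $(M_t,E_t,\FF_t)$, $t\in(\CC,0)$, be a holomorphic family of simple foliations satisfying (\ref{fork}), with non-real indices on the bridges. For small real $t$, there is a germ of homeomorphism $(M_0,E_0)\to(M_t,E_t)$ sending $\FF_0$ to $\FF_t$.
\end{prop}

All indices are non-real, or constant and negative. So each singular point has two separatrices, which depend holomorphically on $t$. Let $\mathcal M$ be the total space over a small real interval. Let $\mathcal D\subset\mathcal M$ be the union of the white components and of the separatrices at the arrows.

A \emph{transverse lift} on an open subset of $\mathcal M\setminus\mathcal D$ is a lift of $\partial_t$ to the local leaf spaces. It assigns to each submersive local first integral $z$ a smooth field $\dot t=1$, $\dot z=\psi(z,t)$, compatibly with changes of $z$. Near a singular point choose coordinates with $\mathcal D=\{xy=0\}$. The foliation is then given by
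\[
\omega=\frac{dy}y+\kappa(x,y,t)\frac{dx}x,\qquad\kappa\text{ a unit},
\]
and we let $\phi$ be the value of $\omega$ on any vector representing the lift. The lift is \emph{moderate} if
\[
\psi=O\bigl(|z|\log(1/|z|)\bigr),\qquad \phi=O\bigl(\log(1/|xy|)\bigr),
\]
the first bound near the smooth points of $\mathcal D=\{z=0\}$, and the second near the singular points.

\begin{lem}\label{lem:cross}
For small $r$, a moderate lift defined near the circle $\{|x|=r,\ y=0\}$ extends to a moderate lift near the disc $\{|x|\leq r,\ y=0\}$. At a singular point with non-real index, a moderate lift exists.
\end{lem}

\begin{proof}
Suppose first that $\kappa(0,0,t)=\kappa_0>0$. We may assume $\kappa_0/2\leq\operatorname{Re}\kappa\leq2\kappa_0$. From a point $(x_0,y_0)$ off the axes, follow the leaf over $x=x_0e^s$, $s\geq0$, up to the point $(x_1,y_1)$ with $|x_1|=r$. Pull the lift back by this leafwise retraction. Along the path, $d\log y/ds=-\kappa$. Hence $|y|$ decreases exponentially, $\int(|x|+|y|)\,ds$ is uniformly bounded, and $\log(1/|y_1|)=O(\log(1/|x_0y_0|))$. The derivatives of $\kappa$ with respect to $\log y$ and $t$ are $O(|x|+|y|)$. By the variational equation, the map $(\log y_0,t)\mapsto(\log y_1,t)$ and its inverse have uniformly bounded derivatives. So the extension is moderate.

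If the index is not real, Poincar\'e's theorem lets us take $\kappa=\kappa(t)$. The first integral $u=\log y+\kappa\log x$ takes its values in the torus $\CC/2\pi i(\ZZ+\kappa\ZZ)$. A lift near the circle is invariant by holonomy, so it comes from a smooth lift $\dot u=\psi(u,t)$ on this family of tori. Conversely, such lifts exist, and each of them pulls back to the complement of the axes. We have $\psi(u+2\pi i)=\psi(u)$ and $\psi(u+2\pi i\kappa)=\psi(u)+2\pi i\dot\kappa$. Hence $\psi=O(1+|u|)$, and $\phi=\psi-\dot\kappa\log x$ satisfies the required bound.
\end{proof}

\begin{lem}\label{lem:fork}
On a family of transversals to the node of a fork, there is a moderate lift invariant by $\sigma_1$ and $\sigma_2$.
\end{lem}

\begin{proof}
In the coordinate $w=-1/(cz)$, the map $\sigma_1\sigma_2$ is $w+1+\varepsilon_t(w)$, where $\varepsilon_t$ is holomorphic and vanishes at $\infty$. Multiply $\varepsilon_t$ by a smooth function of $|w|/R$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For large $R$ we get diffeomorphisms $F_t$ of $\CC$ with
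\[
\tfrac12\leq\operatorname{Re}(F_t(w)-w)\leq\tfrac32,\qquad DF_t-I=O\bigl((R^2+|w|^2)^{-1}\bigr),\qquad\partial_tF_t=O(1).
\]
So the $DF_t^n$, $n\in\ZZ$, are uniformly bounded, and $\partial_tF_t^n=O(|n|)$. Put $F(w,t)=(F_t(w),t)$. Let $\rho\geq0$ be a smooth compactly supported function of $\operatorname{Re}w$, positive on $[0,2]$. The field
\[
\zeta=\frac{\sum_{n}(F^n)_*(\rho\,\partial_t)}{\sum_n\rho\circ F^{-n}}
\]
is a smooth $F$-invariant lift of $\partial_t$. Only terms with $n=O(1+|w|)$ occur at $w$. Hence $\dot w=O(|w|)$ near $\infty$, that is $\dot z=O(|z|)$. Since $\sigma_1$ conjugates $\sigma_1\sigma_2$ to its inverse, $(\zeta+\sigma_{1*}\zeta)/2$ is invariant by both involutions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trivial}]
\emph{The blocks.} Suppose given a moderate lift on a transversal to a white $E_s$, invariant by the holonomy group. It extends by holonomy along $E_s$, and across the singular points by Lemma \ref{lem:cross}. On a neighboring white component we obtain a lift invariant by the holonomy around the crossing. If that component has valence at most $2$, this map generates its holonomy group, and we can go on.

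On a tail we start at the vertex of valence $1$, whose holonomy is trivial. On a bridge we start at a singular point, by Lemma \ref{lem:cross}. On a fork we start at the node, by Lemma \ref{lem:fork}. As blocks are trees, this gives a moderate lift near each block.

\emph{The black components.} Consider the tangency points, the crossings of two black components, and the points of $\tilde C$ on black components. Near each of them there are coordinates in which the foliation and $E\cup\tilde C$ do not depend on $t$. Take $\partial_t$ in these coordinates. The lifts chosen so far induce lifts of $\partial_t$ on punctured neighborhoods of finitely many points of each black $E_s$. Extend them to the rest of $E_s$ by a partition of unity. The foliation is transverse to $E_s$ there, so we can pull back along the leaves. We now have a moderate transverse lift near all of $E$.

\emph{Integration.} We represent the transverse lift locally by vector fields. At the points just listed we take $\partial_t$. At the other regular points we take $\dot y=0$, $\dot z=\psi$, in coordinates where a black component through the point, if any, is $\{y=0\}$. At a singular point we take
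\[
\dot x=\theta\phi\,x/\kappa,\qquad\dot y=(1-\theta)\phi\,y,\qquad\theta=\frac{|y|^2}{|x|^2+|y|^2}.
\]
Note that $\theta\log(1/|y|)\leq1+\log(1/|x|)$, and symmetrically. So this field extends continuously by $\partial_t$ on the axes.

All these fields are continuous, and smooth on each stratum defined by the normal crossing divisor $E\cup\tilde C\cup\mathcal D$. They satisfy $\dot x=O(|x|\log(1/|x|))$ for each local equation $x$ of a component. Glue them by a partition of unity. The resulting field has the same properties and represents the same transverse lift. By Osgood's criterion no trajectory passes from one stratum to another. So trajectories are unique, and the flow is continuous. It preserves the strata and maps leaves to leaves.
\end{proof}

\subsection{The cases (I) and (II).}

\begin{proof}[Proof of Theorem \ref{B} (I)]
Apply Proposition \ref{prop:trivial} along a path joining two pairs of $\mathcal U$. The homeomorphism descends to $(\CC^2,0)$. It also sends the first curve to the second.
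\end{proof}

Let $\mathcal G$ be a representative of a germ of foliation. We denote by $\operatorname{Mult}(\mathcal G)$ the set of multipliers of the holonomies of the loops in its leaves, together with their complex conjugates. This set is countable. Indeed, chains of flow boxes from a countable basis give countably many return maps, and a fixed point with multiplier different from $1$ is isolated.

\begin{proof}[Proof of Theorem \ref{B} (II)]
By Proposition \ref{prop:model}, the index at an arrow of a bridge is a non-constant algebraic function of the pair. On a non-empty Zariski open set it takes all but finitely many values, and in particular uncountably many positive irrational values $\lambda$. For such a value the singular point is linearizable. Its separatrix is a leaf whose holonomy is the rotation with multiplier $e^{2\pi i/\lambda}$. A holomorphic germ topologically conjugate to this rotation has the same or the conjugate multiplier. Since $\operatorname{Mult}(\mathcal G)$ is countable, a given $\mathcal G$ accounts for countably many values of $\lambda$ only. This proves the first assertion.

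Let $\mathcal U'\subset\mathcal U$ be the dense open semi-algebraic set where the indices on the bridges are not real. At the two arrows of a bridge, the imaginary parts of the indices have opposite signs. This orients the bridge. For a bridge with one vertex, we regard the two orientations as equal. Complex conjugation is a homeomorphism which reverses all orientations. It is therefore enough to show that two pairs of $\mathcal U'$ with the same orientations have equivalent foliations.

First, for a pair of $\mathcal U'$, the foliation near a bridge is linear. Indeed, the chain contracts to a rational singularity or a smooth point, so numerically trivial divisors near it are principal. Those supported on the chain and its two separatrices form a lattice of rank two. Equations of a basis identify the germ with a toric modification of a cyclic quotient of $\CC^2$. The bundle $T_\FF$ has degree $0$ on each component, hence is trivial. A generator lifts to an invariant vector field on $(\CC^2,0)$, tangent to the axes, with non-real ratio of eigenvalues. Its linearization tangent to the identity is unique, hence equivariant, and it preserves the axes. So it passes to the toric modification.

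Now join the two pairs by a path $(M_t,\FF_t)$ in $\mathcal U$. Each $M_t$ is glued from neighborhoods of the bridges and a neighborhood $M_t'$ of the other components. The gluing takes place at white--black crossings, through coordinates $(y,z)$ in which the foliation is $dz=0$ and $E$ is $\{yz=0\}$. Keep $M_t'$, with a path of such coordinates.

At both ends of the path, a bridge is described by three data: the index of a linear model, distinct regular points on the chain, and coordinates as above at these points. The two indices lie in the same half-plane, after exchanging the axes if the bridge has one vertex. The choices of points and of coordinates form connected sets. So we can join the two systems of data by a piecewise analytic path along which the index is never real. Gluing these linear bridges to $M_t'$ gives a new path of simple foliations with the same ends. Proposition \ref{prop:trivial} applies at each of its points.
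\end{proof}

\section{Wild blocks.}\label{sec:wild}

Let $C,X,Y,j$ be as in Theorem \ref{B} (III). Fix a closed polydisc on which $X$ and $Y$ are defined, and independent outside $C$. Let $\mathcal B$ be the Banach space of the $b\in\mm^j$ which converge absolutely on it. Let $\FF_b$ be the lifted foliation of $X_b=X+bY$. By Lemma \ref{lem:basis}, $X_b$ is simple and Saito, and each singular point of $\FF_b$ has exactly two separatrices.

Given $b$, let $\mathcal D_b$ be the union of $D$ and of the separatrices at the arrows. We work in a ball $B$ centered at the origin, so small that $\mathcal D_b$ is closed in $\pi^{-1}(B)$ and all the singular points of $\FF_b$ there lie on $E$. A \emph{leaf} is a leaf of $\FF_b$ in $\pi^{-1}(B)\setminus\mathcal D_b$. It may cross the black components. A \emph{cycle} is an embedded real analytic circle in a leaf $L$, disjoint from $E$ and non-zero in $H_1(L,\ZZ)$. Cycles generate $H_1(L,\ZZ)$.

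\subsection{Perturbation of cycles.}

We use Wermer's theorem \cite{We}: if an embedded real analytic circle $\gamma\subset\CC^2$ is not polynomially convex, there are a compact connected bordered Riemann surface $R$ and a map $R\to\CC^2$, holomorphic up to the boundary, which sends $\partial R$ homeomorphically onto $\gamma$.

\begin{lem}\label{lem:perturb}
Let $\gamma$ be a cycle of $\FF_b$. For $b'$ near $b$, let $h_{b'}$ be the return map of $\FF_{b'}$ along $\gamma$.
\begin{enumerate}
\item The maps $h_{b'}$ are not all equal to the identity.
\item If the multiplier of $\gamma$ is not $1$, the multiplier of the corresponding fixed point of $h_{b'}$ is a non-constant function of $b'$.
\end{enumerate}
\end{lem}

\begin{proof}
We identify $\gamma$ with its image in $\CC^2$. Suppose that it is not polynomially convex. Wermer's surface $R$ maps into the convex set $B$, and the map lifts to $M$. It is tangent to $\FF_b$ along $\partial R$, hence everywhere. The only germs of invariant curves through a point of $\mathcal D_b$ lie in $\mathcal D_b$. So $R$ avoids $\mathcal D_b$ and maps into the leaf of $\gamma$. Then $\gamma$ bounds in its leaf, a contradiction. Thus $\gamma$ is polynomially convex.

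Extend a parametrization of $\gamma$ by $\{|y|=1\}$ to an annulus. The map $(y,z)\mapsto\gamma(y)+zY(\gamma(y))$ gives coordinates near $\gamma$. For a function $c$ holomorphic near $\gamma$, the foliation of $X_b+\varepsilon cY$ is
\[
\frac{dz}{dy}=z\,\alpha(y,z)+\varepsilon\,c\,u+O(\varepsilon^2),
\]
where $u$ is a unit independent of $c$. If $h_b$ is the identity, then $m(y)=\exp\int_1^y\alpha(y,0)\,dy$ is single-valued. For $cu=m(y)/y$, the value of the return map at $0$ has derivative $2\pi i$ with respect to $\varepsilon$. In case (2), take $cu=z/y$. Then the logarithm of the multiplier has derivative $2\pi i$.

Both derivatives are continuous in $c$ for uniform convergence on a neighborhood of $\gamma$. Choose a linear form $\ell$ without zeros on $\gamma$, and approximate $c/\ell^j$ by polynomials, using the Oka--Weil theorem. We obtain a polynomial $c\in\mm^j$ for which the derivative is still non-zero.
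\end{proof}

From now on fix a germ of foliation $\mathcal G$ and a representative of it. We must show that $\FF_b$ is topologically equivalent to $\mathcal G$ only for a meagre set of $b$.

The space $\mathcal B$ is separable. So chains of flow boxes with parameters give countably many holomorphic return maps $h_i(b,z)$, defined on products of a ball of $\mathcal B$ and a disc, which represent the holonomies of all cycles of all the $\FF_b$. Their fixed points with multiplier different from $1$ are covered by countably many graphs over balls of $\mathcal B$. Let $\mu_k(b)$ be the multipliers along these graphs.

Remove from $\mathcal B$ the sets $\{b: h_i(b,\cdot)=\mathrm{id}\}$ for the $h_i$ which are not identically equal to $z$. Remove also the sets $\mu_k^{-1}(\operatorname{Mult}(\mathcal G))$ for the non-constant $\mu_k$. We have removed a meagre set. Call the remaining $b$ \emph{typical}.

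\begin{lem}\label{lem:typical}
Let $b$ be typical.
\begin{enumerate}
\item All but countably many leaves are simply connected.
\item If a leaf contains a loop with multiplier different from $1$, it contains a cycle whose multiplier is not in $\operatorname{Mult}(\mathcal G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Leaves are open Riemann surfaces, so a leaf which is not simply connected contains a cycle. By Lemma \ref{lem:perturb} (1) and the choice of $b$, its holonomy is not the identity. So the leaf passes through an isolated fixed point of some $h_i(b,\cdot)$, and there are countably many such points. For (2), the multiplier is a homomorphism on $H_1(L,\ZZ)$, so it differs from $1$ on some cycle. Apply Lemma \ref{lem:perturb} (2).
\end{proof}

\subsection{Holonomy of a wild block.}

\begin{lem}\label{lem:nonsolv}
Let $b$ be typical and let $s$ be a node with $\chi_s<0$. The holonomy group of $E_s$ contains two germs $h_1=z+a_1z^{p+1}+\cdots$ and $h_2=z+a_2z^{q+1}+\cdots$ with $a_1a_2\neq0$ and $0<p<q$.
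\end{lem}

\begin{proof}
Let $U$ be a plumbed neighborhood of the block of $s$. Choose it so that, near each adjacent black component, $\partial U$ is given by $|z|=\delta$ for a local first integral $z$. If $B$ is small enough, $\partial U\cap\pi^{-1}(B)$ lies in these invariant hypersurfaces. So a leaf which meets $U$ stays in $U^*=U\setminus\mathcal D_b$.

The space $U^*$ retracts onto a graph manifold. This manifold is glued along tori from one Seifert piece for each node, the dead branches giving the exceptional fibers. The base of the piece of a node $s'$ is an orbifold with non-empty boundary and Euler characteristic $\chi_{s'}\leq0$. So the tori are incompressible, and the fundamental group of each piece injects into $\pi_1(U^*)$.

Let $E_s^\circ$ be $E_s$ without its singular points. The orbifold group $\Gamma_s$ of the base at $s$ is a quotient of $\pi_1(E_s^\circ)$. Since $\chi_s<0$, it contains a non-abelian free group. So there are $w_1,w_2$ in the commutator subgroup of $\pi_1(E_s^\circ)$ such that $w=[w_1,w_2]$ is non-trivial in $\Gamma_s$.

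Suppose that the holonomy of $w$ is trivial. Then $w$ lifts to a closed loop in uncountably many leaves. These loops project to $w$ in $\Gamma_s$, so they are non-trivial in $\pi_1(U^*)$, and therefore in their leaves. This contradicts Lemma \ref{lem:typical} (1). The holonomies of $w_1$ and $w_2$ are thus tangent to the identity and do not commute. Take for $h_1$ and $h_2$ the holonomies of $w_1$ and $w$.
\end{proof}

Let $\Gamma$ be the pseudo-group generated by $h_1,h_2$ on a small transversal disc $\Sigma$. For $W\subset\Sigma\setminus0$ open, let $\mathfrak g(W)$ be the set of holomorphic vector fields on $W$ whose real flow is, for small times and on relatively compact subsets, a uniform limit of elements of $\Gamma$. The product formulas for the flows of a sum and of a bracket show that it is a real Lie algebra. These algebras are permuted by $\Gamma$. The next lemma belongs to the theory of Nakai \cite{Na} and Belliart, Liousse and Loray \cite{BLL}. We prove it in the form that we need.

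\begin{lem}\label{lem:nakai}
There is a non-empty open set $W\subset\Sigma\setminus0$ such that $\mathfrak g(W)$ contains two fields which are everywhere independent over $\mathbb R$. Moreover, for all $z_0\in W$ and $\alpha\in\CC$, it contains a field $v$ with $v(z_0)=0$ and $v'(z_0)=\alpha$.
\end{lem}

\begin{proof}
In a Fatou coordinate $w$ on an attracting petal of $h_1$ we have $h_1=w+1$ and $h_2=w+cw^{1-q/p}(1+o(1))$, with $c\neq0$. Hence, locally uniformly,
\[
h_1^{-n}h_2h_1^n(w)=w+cn^{1-q/p}(1+o(1)).
\]
For real $t$, the iterate of order $\lfloor tn^{q/p-1}\rfloor$ of this map tends to $w+ct$. So $v_0=c\,\partial_w$ belongs to $\mathfrak g$ on a sector, where $v_0\sim c_0z^{p+1}\partial_z$ with $c_0\neq0$.

If $v\sim z^{m+1}\partial_z$ on a sector and $m\neq q$, Cauchy's estimates give $h_2^*v-v\sim(m-q)a_2z^{m+q+1}\partial_z$ on a smaller sector. We thus get fields $v_0,\ldots,v_4$ in $\mathfrak g$ on a common sector, with the distinct orders $p+1+iq$. Let $W$ be a disc on which $v_0\neq0$ and $v_1/v_0\notin\mathbb R$.

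Let $z_0\in W$. Some non-zero real combination of the five fields vanishes at $z_0$ to a finite order $m\geq2$. Real combinations of $v_0,v_1$ take every value at $z_0$. A bracket with such a combination lowers the order by one and multiplies the leading coefficient by an arbitrary complex number. After $m-1$ brackets we obtain $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (III)]
Let $b$ be typical, and suppose that a homeomorphism $\Phi$ sends the foliation of $X_b$ to $\mathcal G$. Take $B$ inside the domain of $\Phi$. By Lemmas \ref{lem:chi} and \ref{lem:nonsolv} we have $\Sigma$, $\Gamma$ and $W$ as above. We take $\Sigma$ so small that the elements of $\Gamma$ are realized by paths in leaves.

Compose $\Phi|_W$ with a local first integral of $\mathcal G$. After shrinking $W$, this is a homeomorphism $\varphi$ onto an open subset of $\CC$. It conjugates the elements of $\Gamma$ to holonomy maps of $\mathcal G$, which are holomorphic. Passing to the limit, it conjugates the flows of $\mathfrak g(W)$ to continuous local flows of holomorphic maps. Such flows are generated by holomorphic vector fields.

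The maps $(t_0,t_1)\mapsto\exp(t_0v_0)\exp(t_1v_1)(z_0)$ are smooth charts of $W$. It follows that $\varphi$ is smooth. By Sard's theorem we may shrink $W$ so that $\varphi$ is a diffeomorphism. Apply Lemma \ref{lem:nakai} with $\alpha=i$, and take the flow at time $\pi/2$. We see that, at each point, $d\varphi$ conjugates the multiplication by $i$ to a $\CC$-linear map, necessarily the multiplication by $\pm i$. So $\varphi$ is holomorphic or anti-holomorphic.

Now take $\alpha=-1$. The flow at time one sends a small disc of $W$ compactly into itself. So does some element of $\Gamma$, which therefore has an attracting fixed point in $W$. Let $L$ be the leaf through this point. By Lemma \ref{lem:typical} (2), $L$ contains a cycle whose multiplier is not in $\operatorname{Mult}(\mathcal G)$. Join this cycle to the fixed point by a path in the connected set $L\setminus E$. Then $\varphi$ conjugates its holonomy to the holonomy of a loop in a leaf of $\mathcal G$. As $\varphi$ is holomorphic or anti-holomorphic, the multiplier lies in $\operatorname{Mult}(\mathcal G)$, a contradiction.

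Each topological type is therefore meagre in $\mathcal B$. By Baire's theorem there are uncountably many types.
\end{proof}

\section{Examples.}\label{sec:ex}

\begin{example}[\emph{Ordinary multiple points}]
For $n\geq3$ pairwise transverse smooth branches, the only vertex is black, with $\tau=\lfloor(n-3)/2\rfloor$. There is no block, so the class is in case (I).
\end{example}

\begin{example}[\emph{Three smooth branches}]
Consider the class of $(y-x^a)(y^2-x^{2c})=0$, with $1\leq a<c$. The tree is a chain of $c$ vertices. Color the last one black and the others white. Then $k_c=2$ and every $k_s$ is $1$ or $2$, so all the numbers (\ref{etau}) vanish. The only block is a chain of $c-1$ curves of self-intersection $-2$, with one arrow on the vertex $a$. It is a tail if $a=1$ or $a=c-1$, a fork if $(a,c)=(2,4)$, and wild otherwise. Thus $(y-x^2)(y^2-x^8)=0$ is in case (I), whereas $(y-x^2)(y^2-x^{10})=0$ is in case (III).
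\end{example}

\begin{example}[\emph{Branches with one Puiseux pair}]
For each of the following classes, the last vertex is black, with $\tau=0$, and the others are white. The black vertex is printed in bold.
\[
\begin{array}{c|l|l|l|l}
\text{semigroup}&(\nu_s)&(k_s)&(e_s)&\text{tree}\\\hline
\langle5,7\rangle&5,2,2,1,1&3,1,2,1,2&1,0,1,0&\text{1--4--\textbf{5}--3--2}\\
\langle7,10\rangle&7,3,3,1,1,1&5,2,3,1,1,2&1,1,1,0,0&\text{1--4--5--\textbf{6}--3--2}\\
\langle5,17\rangle&5,5,5,2,2,1,1&3,4,4,1,2,1,2&0,0,1,0,1,0&\text{1--2--3--6--\textbf{7}--5--4}
\end{array}
\]
The first class has two tails and is in case (I). The second has a tail and the bridge $\{3,2\}$. It is in case (II), with a single topological type on a dense open set. In the third, the vertex $3$ is a node with dead branches of orders $3$ and $2$, so $\chi_3=-1/6$. This class is in case (III).
\end{example}

\end{document}
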